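# The weak-fragmentability and dentability indices of every Lipschitz-free space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basset showed that Lipschitz-free spaces over countable complete metric spaces have arbitrarily large countable weak-fragmentability index $\Phi$. We give an exact metric formula for $\Phi(\mathcal F(M))$ and for the dentability index $D(\mathcal F(M))$, valid for every infinite metric space $M$. The ordinal values of $\Phi(\mathcal F(M))$ are exactly the ordinals $\omega^{\beta+1}$. Each countable one is attained by a closed discrete subset of any prescribed infinite-dimensional Banach space. We always have $D(\mathcal F(M))=\omega\cdot\Phi(\mathcal F(M))$, which answers a question of Basset. We also prove her conjecture on the index of the transfinite diamonds.

## 1. Introduction

Banach spaces are real. For a bounded subset $K$ of a Banach space $X$, let $\sigma_\varepsilon K$ be the result of removing from $K$ all relatively weakly open subsets of diameter less than $\varepsilon$. Define $\Delta_\varepsilon K$ in the same way using open slices. These derivations are iterated transfinitely, with intersections at limit ordinals.

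The *index* of a derivation $\partial$ is
$$\sup_{\varepsilon>0}\ \min\{\alpha:\partial_\varepsilon^\alpha B_X=\varnothing\},\qquad \min\varnothing=\infty .$$
The index of $\sigma$ is the weak-fragmentability index $\Phi(X)$, and that of $\Delta$ is the dentability index $D(X)$. For separable $X$, each is either countable or $\infty$.

### Previous results

For complete separable $M$, both indices of the free space $\mathcal F(M)$ are countable exactly when $M$ is purely 1-unrectifiable. This follows from work of Aliaga, Gartland, Petitjean and Procházka [1].

- Basset [2] constructed countable complete diamond graphs $D_\alpha$, for $0<\alpha<\omega_1$, with $\Phi(\mathcal F(D_\alpha))>\alpha$. She proved $\Phi(\mathcal F(D_\omega))=\omega^2$ and conjectured the value for all $\alpha$ [2, Remark 3.14]. She also asked whether $D$ is bounded by a function $\Psi\colon(0,\omega_1)\to(0,\omega_1)$ of $\Phi$ on separable free spaces [2, Question 5.2].
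- Basset, Lancien and Procházka [3] obtained arbitrarily large countable values of $D$ over countable complete *discrete* spaces. They proved $\Phi\le\omega^2$ and $D\le\omega^3$ over uniformly discrete spaces, and showed that these bounds are attained. In [3, §3.1] they ask which values $\Phi(\mathcal F(M))$ takes, when it equals $\omega$, and whether it can equal $\omega$ for a net or integer grid in an infinite-dimensional space.
- Smith [8] proved that a separable Banach space containing isomorphically all free spaces over countable complete discrete spaces is universal for separable Banach spaces.
- Basset, Lancien and Procházka [4] characterized two related tree indices by embeddings of diamonds. For general Banach spaces those indices differ from $\Phi$ and $D$.

To my knowledge, $\omega$ and $\omega^2$ were the only infinite ordinals identified as values of $\Phi(\mathcal F(M))$.

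### New results

A *link* in $(M,d)$ is an ordered pair of distinct points. A *chain* from $x$ to $y$ is a finite sequence of consecutive links starting at $x$ and ending at $y$. For a nonempty finite set $E\subset M$, a link $(x,y)$ is *$E$-remote* if
$$\max\{d(x,E),d(y,E)\}\ge \tfrac12 d(x,y).$$
Define metrics $d=\rho_0\le\rho_1\le\dots\le 2d$ by
$$\rho_{\alpha+1}(x,y)=\sup_{E}\ \inf_{\text{chains from $x$ to $y$}}\Big(\sum_{E\text{-remote links }e}\rho_\alpha(e)+\sum_{\text{other links }e}2d(e)\Big),$$
taking pointwise suprema at limit ordinals. Let $\operatorname{rk}(M)$ be the least $\alpha$ such that $\rho_\alpha\ge(1+c)d$ for some $c>0$. If there is none, put $\operatorname{rk}(M)=\infty$.

**Theorem A.** *For every infinite metric space $M$,*
$$\Phi(\mathcal F(M))=\operatorname{rk}(M)\cdot\omega,\qquad D(\mathcal F(M))=\omega\cdot\operatorname{rk}(M)\cdot\omega .$$
*That is, both indices are $\infty$ if $\operatorname{rk}(M)=\infty$. If $\omega^\beta\le\operatorname{rk}(M)<\omega^{\beta+1}$, they are $\omega^{\beta+1}$ and $\omega^{1+\beta+1}$ respectively.*

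So Basset's question has a positive answer, with $\Psi(\alpha)=\omega\cdot\alpha$. Also, $\Phi(\mathcal F(M))$ is never $\omega^\lambda$ with $\lambda$ a limit ordinal. There is no other restriction.

**Theorem B.** *For every ordinal $\beta$ there is a bounded complete discrete metric space $M$ with $\Phi(\mathcal F(M))=\omega^{\beta+1}$. If $\beta<\omega_1$, then $M$ can be taken to be a countable closed subset of any given infinite-dimensional Banach space.*

The next result is Basset's conjecture.

**Theorem C.** *If $\beta<\omega_1$ and $\omega^\beta\le\alpha<\omega^{\beta+1}$, then $\Phi(\mathcal F(D_\alpha))=\omega^{\beta+1}$.*

Section 7 answers the other two questions quoted from [3] and identifies the indices of [4] on free spaces. The relation $D=\omega\cdot\Phi$ parallels the relation between the weak\* dentability and Szlenk indices of $C([0,\alpha])$ in [6].

## 2. Preliminaries

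We use two auxiliary derivations, modelled on the trees of [4]:
$$\mathrm{dy}_\varepsilon K=\{x\in K:\ x\pm z\in K\text{ for some }z\text{ with }\|z\|\ge\varepsilon\},$$
$$\mathrm{sp}_\varepsilon K=\{x\in K:\ x\pm z_n\in K\text{ for some infinite $\varepsilon$-separated sequence }(z_n)\}.$$
A half-space containing $x$ contains one of $x\pm z$, so $\mathrm{dy}_\varepsilon K\subset\Delta_\varepsilon K$. All four derivations are monotone in $K$ and satisfy $\partial_{r\varepsilon}(y+rK)=y+r\,\partial_\varepsilon K$ for $r>0$. Their indices are monotone under isomorphic embeddings.

The following is a standard argument; compare [2, Fact 2.4].

**Lemma 2.1.** *Let $\partial$ be one of these derivations, and let $\varepsilon>0$. Suppose that $\lambda=1$ and $\partial_\varepsilon B_X\neq\varnothing$, or that $\lambda$ is a limit ordinal and $\partial_\varepsilon^\gamma B_X\ne\varnothing$ for all $\gamma<\lambda$. Then the index of $\partial$ is at least $\lambda\cdot\omega$.*

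*Proof.* If $z\in\partial_\varepsilon^\gamma B_X$, then for all $y\in X$ and $r>0$,
$$y\in\partial^\gamma_{r\varepsilon}(y-rz+rB_X)\subset\partial_{r\varepsilon}^\gamma(y+2rB_X).$$
Hence $sB_X\subset\partial^\lambda_{r\varepsilon}((s+2r)B_X)$ for all $s\geq0$. Taking $r=1/(2n)$ and iterating gives $0\in\partial_{r\varepsilon}^{\lambda\cdot n}B_X$. ∎

From now on $X=\mathcal F(M)$, so that $X^*=\mathrm{Lip}_0(M)$. For a pseudometric $u$ bounded by a multiple of $d$, define a continuous seminorm on $X$ by
$$\|\mu\|_u=\sup\{g(\mu):\ g\in \mathrm{Lip}_0(M),\ |g(x)-g(y)|\le u(x,y)\text{ for all }x,y\}.$$
It is monotone and positively homogeneous in $u$. Put $\|K\|_u=\sup_{\mu\in K}\|\mu\|_u$, with $\|\varnothing\|_u=-\infty$.

A *flow* $\pi$ is a finitely supported nonnegative function on links. Write
$$Q\pi=\sum\pi(x,y)(\delta(x)-\delta(y)),\qquad u(\pi)=\sum\pi(x,y)u(x,y).$$
We use three facts.

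- **(N1)** $\|\mu\|_{u+v}\ge\|\mu\|_u+\|\mu\|_v$.
- **(N2)** If $u$ is the pointwise supremum of an upward directed family of pseudometrics $u_i$, then $\|\mu\|_u=\sup_i\|\mu\|_{u_i}$.
- **(N3)** If $u$ is a metric and $\mu$ is finitely supported, then $\|\mu\|_u=\inf\{u(\pi):Q\pi=\mu\}$.

For (N1), add test functions. Fact (N3) is the usual transportation formula for the free norm [9]. For (N2), by density it suffices to treat finitely supported $\mu$. By McShane's extension theorem, $\|\mu\|_u$ then depends only on the restriction of $u$ to a finite set. On that set, for each $\eta>0$, some $u_i$ is at least $(1-\eta)u$.

## 3. Operations on metrics

Let $\mathcal M$ be the set of metrics $\rho$ with $d\le\rho\le2d$. Given $\rho\in\mathcal M$ and a symmetric set $A$ of links, let a link $e$ cost $\rho(e)$ if $e\in A$, and $2d(e)$ otherwise. Let $\rho^A(x,y)$ be the infimum of the costs of chains from $x$ to $y$. This construction is in the spirit of the curve-flat pseudometric of [1].

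Clearly $\rho^A\in\mathcal M$, and $\rho^A\ge\rho$ with equality on $A$. For $\kappa\ge1$,
$$\rho\le\kappa\rho'\quad\Longrightarrow\quad\rho^A\le\kappa(\rho')^A. \tag{1}$$

For a nonempty finite set $E$, put $t=d(\cdot,E)$ and
$$w_E(x,y)=\min\{d(x,y),\ \max(t(x),t(y))\}.$$
This is a pseudometric. Indeed, $w_E(x,z)\le w_E(x,y)+w_E(y,z)$ is clear if both terms on the right equal the corresponding distances. If, say, $w_E(y,z)=\max(t(y),t(z))$, it follows from $|t(x)-t(y)|\le w_E(x,y)$.

For $0<\varepsilon\le\frac12$, call a link $e$ *$(E,\varepsilon)$-remote* if $w_E(e)\ge\varepsilon d(e)$. We use two choices of $A$.

- If $A$ is the set of $(E,\varepsilon)$-remote links, write $T_{E,\varepsilon}\rho=\rho^A$. This increases with $E$. Put $T_\varepsilon\rho=\sup_ET_{E,\varepsilon}\rho$ and $T=T_{1/2}$.
- If $A$ is the set of links of length less than $r$, write $S_r\rho=\rho^A$. Put $S\rho=\sup_{r>0}S_r\rho$.

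These operations are iterated with suprema at limit ordinals. Thus $\rho_\alpha=T^\alpha d$.

**Lemma 3.1.** *For $\rho\in\mathcal M$, $0<\varepsilon\le\frac12$ and $n\ge1$:*

*(a) $T\rho\le\big(1+\frac{48}{\varepsilon^2n}\big)T_\varepsilon^n\rho$;*

*(b) $S\rho\le T^\omega\rho$.*

*Proof.* Fix $x\ne y$, a nonempty finite set $E$, and $0<\eta<d(x,y)$. We construct chains $C_0,\dots,C_n$ from $x$ to $y$, with links marked *active* or *frozen*.

The chain $C_0$ is the single active link $(x,y)$. To obtain $C_{k+1}$, keep the frozen links of $C_k$ and replace each active link $(a,b)$ by a chain from $a$ to $b$. In the replacement, the $(E\cup\{a,b\},\varepsilon)$-remote links are active and the others are frozen. By the definition of $T_\varepsilon$, nearly optimal replacements ensure that for every $k$,
$$\sum_{e\in C_k\text{ active}}T_\varepsilon^{n-k}\rho(e)+\sum_{e\in C_k\text{ frozen}}2d(e)\le T_\varepsilon^n\rho(x,y)+\eta .$$
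The lengths $L_k$ of these chains are nondecreasing and at most $L:=3d(x,y)$. Since $2d\le\rho+d$, for every symmetric set $A$ of links we have
$$\rho^A(x,y)\le T_\varepsilon^n\rho(x,y)+\eta+\sum_{e\in C_k\text{ active},\ e\notin A}d(e). \tag{2}$$

(a) Write $w=w_E$ and $t=d(\cdot,E)$. The function $P=w+\max(2w,d)$ is a pseudometric bounded by $3d$. The potential
$$\Theta_k=\sum_{e\in C_k}P(e)+\sum_{e\in C_k\text{ frozen}}d(e)$$
is at most $12d(x,y)$, and no replacement decreases it.

*Claim.* Replacing an active link $(a,b)$ that is not $E$-remote increases the potential by at least $\varepsilon^2d(a,b)/4$.

Let $G$ be the increase and $\ell=d(a,b)$. By symmetry assume $t(a)\ge t(b)$. Then $w(a,b)=t(a)<\ell/2$ and $P(a,b)=t(a)+\ell$.

Call a link *deep* if $w(e)=d(e)$. Summing over the replacement chain, put
$$G_1=\sum w(e)-t(a)\ge0,\qquad G_2=\sum_{e\text{ deep or frozen}}d(e).$$
We have $\max(2w,d)=2d$ on deep links, and $\sum d(e)\ge\ell$. Hence $G\ge G_1+G_2$. If every link is deep or frozen, then $G\ge\ell$ and the claim holds.

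Otherwise let $e_0=(p,q)$ be the first link that is neither deep nor frozen. Then $d(a,p)\le G_2$, so
$$w(e_0)\ge t(p)\ge t(a)-G_2 .$$
The sum of $w$ over all the other links is therefore at most $G_1+G_2\le G$. Active links satisfy $d\le w/\varepsilon$, and the frozen links have total length at most $G$. Thus the links other than $e_0$ have total length $L'\le2G/\varepsilon$.

Since $e_0$ is active, $\varepsilon d(e_0)\le\max(d(p,a),d(q,b))\le L'$. Hence $\ell\le d(e_0)+L'\le4G/\varepsilon^2$, which proves the claim.

By the claim, for some $k<n$ the active links of $C_k$ that are not $E$-remote have total length at most $48d(x,y)/(\varepsilon^2n)$. Apply (2), let $\eta\to0$, and take the supremum over $E$.

(b) Take $\varepsilon=\frac12$ and put $W_k=\sum_{e\in C_k\text{ active}}d(e)^2$. Suppose an active link $(a,b)$ of length $\ell$ is replaced by a chain of length $\ell'$. Each active link $e=(p,q)$ of that chain satisfies
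$$d(e)/2\le\max(d(p,a),d(q,b))\le\ell'-d(e),$$
so $d(e)\le\frac23\ell'$. The squares of their lengths therefore sum to at most
$$\tfrac23\ell'^2\le\tfrac23\ell^2+\tfrac43L(\ell'-\ell).$$
Thus $W_{k+1}\le\frac23W_k+\frac43L(L_{k+1}-L_k)$. Summing gives $\sum_{k=1}^nW_k\le6L^2$.

For some $k$, then, the active links of length at least $r$ have total length at most $6L^2/(nr)$. Apply (2), and let $\eta\to0$ and $n\to\infty$. This gives $S_r\rho\le T^\omega\rho$ for every $r>0$. ∎

**Corollary 3.2.**

*(a) If $\operatorname{rk}(M)<\omega^{\beta+1}$, then for each $\varepsilon\in(0,\frac12]$ there are $\alpha<\omega^{\beta+1}$ and $c>0$ with $T_\varepsilon^\alpha d\ge(1+c)d$.*

*(b) If $S^\gamma d=2d$, then $\operatorname{rk}(M)\le\omega\cdot\gamma$.*

*Proof.* Put $\kappa_n=1+48/(\varepsilon^2n)$. Lemma 3.1(a) and (1) give $T^m\rho\le\kappa_n^mT_\varepsilon^{nm}\rho$ for finite $m$. Letting $n\to\infty$ and then $m\to\infty$ gives $T^\omega\rho\le T_\varepsilon^\omega\rho$. By induction, $T^\lambda d\le T_\varepsilon^\lambda d$ whenever $\lambda$ is zero or a limit ordinal.

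Write $\operatorname{rk}(M)=\lambda+m$ with such a $\lambda$ and with $m$ finite. Then $T^{\lambda+m}d\le\kappa_n^mT_\varepsilon^{\lambda+nm}d$, and (a) follows by taking $n$ large.

Similarly, Lemma 3.1(b) and induction give $S^\gamma d\le T^{\omega\cdot\gamma}d$. This proves (b). ∎

## 4. Upper bounds

The slicing part of the next lemma is related to the comparison of slicing and Szlenk derivations in [7].

**Lemma 4.1.** *Let $K\subset B_X$, let $p$ be a continuous seminorm, and let $Y$ be a finite-dimensional subspace. Let $s\in\mathbb R$ and $r>0$. Suppose that $\operatorname{dist}(z,Y)\le r$ for every $z\in K$ with $p(z)>s$. Then $p\le s$ on both $\sigma_{7r}K$ and $\Delta_{7r}^\omega K$.*

*Proof.* Choose $\varphi_1,\dots,\varphi_m\in B_{X^*}$ with $\|y\|\le2\max_i|\varphi_i(y)|$ on $Y$. Put $R=2(\varphi_i)_{i\le m}\colon X\to\ell_2^m$. Then $\|z\|\le3\operatorname{dist}(z,Y)+|Rz|$ for all $z$. Hence
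$$\|z-z'\|\le6r+|Rz-Rz'|\qquad\text{for }z,z'\in K\cap\{p>s\}. \tag{3}$$
The set $\{p>s\}$ is weakly open and $R$ is weakly continuous. This proves the assertion for $\sigma_{7r}$.

Put $K_j=\Delta_{7r}^jK$, and suppose that $p(z_0)>s$ for some $z_0\in\bigcap_{j<\omega}K_j$. Choose $\kappa,\eta>0$ with
$$\kappa\|R\|^2+\eta<p(z_0)-s,\qquad\eta\le\kappa r^2/16.$$
Let $g(z)=p(z)+\kappa|Rz|^2$ and $s_j=\sup_{K_j}g$. The sequence $(s_j)$ is nonincreasing and bounded below by $p(z_0)$. So there are $j$ and $\mu\in K_{j+1}$ with $g(\mu)>s_j-\eta$.

Choose $\varphi\in X^*$ with $\varphi\le p$ and $\varphi(\mu)=p(\mu)$. The affine function
$$a(z)=\varphi(z)+\kappa\big(2\langle R\mu,Rz\rangle-|R\mu|^2\big)$$
satisfies $a(\mu)=g(\mu)$ and $a(z)\le g(z)-\kappa|Rz-R\mu|^2$.

The slice $K_j\cap\{a>s_j-\eta\}$ contains $\mu$. Each of its points $z$ satisfies $|Rz-R\mu|<r/4$ and $p(z)>s_j-\eta-\kappa\|R\|^2>s$. By (3), its diameter is less than $7r$. This contradicts $\mu\in K_{j+1}$. ∎

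Fix $\varepsilon\in(0,\frac12]$ and write $\theta_\alpha=T_\varepsilon^\alpha d$. Let $\partial$ denote either $\sigma_{42\varepsilon}$ or $\Delta_{42\varepsilon}^\omega$. Let $\mathcal H_\beta$ be the set of finite nonnegative linear combinations of increments $\theta_{\alpha+\gamma}-\theta_\alpha$, where $\alpha$ is arbitrary and $\gamma<\omega^\beta$. In particular $\mathcal H_0=\{0\}$.

**Proposition 4.2.** *Let $\beta$ be an ordinal, $h\in\mathcal H_\beta$, $c>0$, and let $E$ be a finite set containing the base point. Let $\tau',\tau$ be metrics with $d\le\tau'\le\tau$ and $\sup\tau/d<2$. Suppose that*
$$\tau-\tau'+h\ge cd\quad\text{on all $(E,\varepsilon)$-remote links.} \tag{4}$$
*Then for every $K\subset B_X$,*
$$\|\partial^{\omega^\beta}K\|_{\tau'}\le\|K\|_\tau-c\varepsilon .$$

*Proof.* We use induction on $\beta$, for all choices of the other data at once. We may assume $K\neq\varnothing$.

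*The case $\beta=0$.* Treating remote and non-remote links separately gives
$$\tau'+cw_E\le\tau+c\varepsilon d\le(1+c\varepsilon)\tau .$$
By (N1), each $\mu\in K$ satisfies
$$\|\mu\|_{\tau'}+c\|\mu\|_{w_E}\le\|K\|_\tau+2c\varepsilon.$$
A 1-Lipschitz function $g$ vanishing on $E$ satisfies $|g(x)-g(y)|\le2w_E(x,y)$. By Hahn–Banach, $\operatorname{dist}(\mu,\mathcal F(E))\le2\|\mu\|_{w_E}$. So if $\mu\in K$ and $\|\mu\|_{\tau'}>\|K\|_\tau-c\varepsilon$, then $\operatorname{dist}(\mu,\mathcal F(E))\le6\varepsilon$. Lemma 4.1 gives the conclusion.

*Limit $\beta$.* Here $h\in\mathcal H_{\beta'}$ for some $\beta'<\beta$, and the inductive hypothesis suffices.

*From $\beta$ to $\beta+1$.* Each ordinal below $\omega^{\beta+1}$ is at most $\omega^\beta\cdot m$ for some finite $m$. By enlarging $h$ and splitting its increments, we may assume that
$$h=u-u^0,\qquad u=\sum_kA_k\theta_{\alpha_k+\omega^\beta},\qquad u^0=\sum_kA_k\theta_{\alpha_k},$$
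where the sums are finite and $A_k\ge0$. Fix $C$ with $u\le Cd$.

There is an upward directed family of pseudometrics $u_i$ with supremum $u$, together with $h_i\in\mathcal H_\beta$ and finite sets $E_i\supset E$, such that
$$h=u-u_i+h_i\quad\text{on $(E_i,\varepsilon)$-remote links.} \tag{5}$$
If $\beta>0$, let $i$ range over the ordinals below $\omega^\beta$, and take $u_i=\sum A_k\theta_{\alpha_k+i}$, $h_i=u_i-u^0$ and $E_i=E$. If $\beta=0$, let $E_i$ range over the finite supersets of $E$, and take $u_i=\sum A_kT_{E_i,\varepsilon}\theta_{\alpha_k}$ and $h_i=0$.

Take $n$ so large that $\sup\tau/d+C/n<2$. For $0\le j\le n$ put
$$\tau_j=(1-j/n)\tau+(j/n)\tau',\qquad K_j=\partial^{\omega^\beta\cdot j}K .$$
By (4) and (5), for $j<n$ the inductive hypothesis applies to the metrics $\tau_{j+1}+u_i/n\le\tau_j+u/n$, with the data $h_i/n$, $c/n$ and $E_i$. Apply it to $K_j$ and take the supremum over $i$, using (N2). This gives
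$$\|K_{j+1}\|_{\tau_{j+1}+u/n}\le\|K_j\|_{\tau_j+u/n}-c\varepsilon/n .$$
Combining these $n$ inequalities,
$$\|\partial^{\omega^{\beta+1}}K\|_{\tau'}\le\|K_n\|_{\tau'+u/n}\le\|K\|_{\tau+u/n}-c\varepsilon\le(1+C/n)\|K\|_\tau-c\varepsilon .$$
Let $n\to\infty$. ∎

**Corollary 4.3.** *If $\operatorname{rk}(M)<\omega^{\beta+1}$, then $\Phi(X)\le\omega^{\beta+1}$ and $D(X)\le\omega\cdot\omega^{\beta+1}$.*

*Proof.* By Corollary 3.2(a), for some $\alpha<\omega^{\beta+1}$ a positive multiple $h$ of $\theta_\alpha-\theta_0$ satisfies $h\ge(2/\varepsilon)d$. Apply Proposition 4.2 with $\tau=\tau'=d$ and $c=2/\varepsilon$. It gives $\|\partial^{\omega^{\beta+1}}B_X\|_d\le-1$, so this derived set is empty. This holds for every $\varepsilon\in(0,\frac12]$ and for both choices of $\partial$. ∎

## 5. Lower bounds and proof of Theorem A

A *restriction* of a flow is its product with the indicator function of a set of links.

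**Lemma 5.1.** *Let $E$ be a finite set containing the base point, let $f\in B_{X^*}$, and let $\pi$ be a flow supported on $E$-remote links. Then some restriction $\pi'$ of $\pi$ satisfies*
$$\operatorname{dist}(Q\pi',\mathcal F(E))\ge f(Q\pi)/4000 .$$

*Proof.* Put $t=d(\cdot,E)$. Let $\psi\colon\mathbb R\to[0,1]$ be 2-Lipschitz, equal to $1$ on $[1,4]$ and to $0$ outside $(\frac12,8)$. For $k\in\mathbb Z$, the complex-valued function
$$G_k=2^k\psi(2^{-k}t)\exp(i2^{-k-3}f)$$
is 3-Lipschitz and vanishes outside $\{2^{k-1}<t<2^{k+3}\}$. These sets are disjoint for $k$ in a fixed class modulo 4. So the four functions $H_r=\sum_{k\equiv r\ (\mathrm{mod}\ 4)}G_k$ are 6-Lipschitz.

Let $\mathcal G$ consist of the 18 functions $\pm t$, $\pm\frac16\operatorname{Re}H_r$ and $\pm\frac16\operatorname{Im}H_r$. They are 1-Lipschitz and vanish on $E$. We claim that for every $E$-remote link $(x,y)$,
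$$\max_{g\in\mathcal G}\big(g(x)-g(y)\big)\ge|f(x)-f(y)|/192. \tag{6}$$

Assume $t(x)\ge t(y)$, so that $t(x)\ge d(x,y)/2$. If $t(y)\le t(x)/2$, then $t(x)-t(y)\ge d(x,y)/4$, and (6) follows.

Otherwise choose $k$ with $t(x),t(y)\in[2^k,2^{k+2}]$. Then $\phi=2^{-k-3}|f(x)-f(y)|$ is at most $1$. For $r\equiv k \pmod 4$,
$$|H_r(x)-H_r(y)|=2^k|e^{i\phi}-1|\ge|f(x)-f(y)|/16 .$$
Taking real or imaginary parts gives (6).

Partition the support of $\pi$ into 18 classes, according to a function $g$ that witnesses (6). For one class, the restriction $\pi'$ satisfies $g(Q\pi')\ge f(Q\pi)/(18\cdot192)$. Since $g$ annihilates $\mathcal F(E)$, the lemma follows. ∎

**Proposition 5.2.** *There is an absolute constant $c_0>0$ with the following property. If $\rho_\alpha(x,y)<\frac32d(x,y)$ for some $x,y$, then*
$$\sigma_{c_0}^\alpha B_X,\qquad\mathrm{sp}_{c_0}^\alpha B_X,\qquad\mathrm{dy}_{c_0}^{\omega\cdot\alpha}B_X$$
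*are all nonempty.*

*Proof.* Choose $f\in B_{X^*}$ with $f(x)-f(y)=d(x,y)$. Consider the decreasing sets
$$K_\gamma=\{\mu\text{ finitely supported}:\ \|\mu\|_{\rho_\gamma}<\tfrac32,\ f(\mu)>\tfrac78\}.$$
Then $K_0\subset\frac32B_X$, and $(\delta(x)-\delta(y))/d(x,y)\in K_\alpha$. Put $b=10^{-6}$ and $c=b^3/4$. By transfinite induction and rescaling, with $c_0=2c/3$, it suffices to prove
$$K_{\gamma+1}\subset\sigma_cK_\gamma\cap\mathrm{sp}_cK_\gamma\cap\mathrm{dy}_c^\omega K_\gamma .$$

Fix $\mu\in K_{\gamma+1}$, write $\rho=\rho_\gamma$, and choose $s$ with $\|\mu\|_{\rho_{\gamma+1}}<s<\frac32$. For each nonempty finite $E$ we have $\|\mu\|_{T_{E,1/2}\rho}<s$. Use (N3), replace each link by a nearly optimal chain, and collect the non-remote links into a vector $a$. This gives $\mu=a+Q\pi$, where $\pi$ is supported on $E$-remote links and $2\|a\|+\rho(\pi)<s$. Since $\|a\|<\frac34$, we have $f(Q\pi)>\frac18$.

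Recursively, we obtain finite sets $E_1\subset E_2\subset\cdots$ containing the base point, and decompositions
$$\mu=a_j+Q\pi_j,\qquad\|a_j\|_\rho+\rho(\pi_j)<s,\qquad f(Q\pi_j)>\tfrac18. \tag{7}$$
Here the links of $\pi_j$ are $E_j$-remote and have their endpoints in $E_{j+1}$.

*The derivations $\sigma$ and $\mathrm{sp}$.* We exchange parts of different decompositions, as in [2, Proposition 3.1]. In [4] this idea is traced to Lin, Lin and Troyanski.

Lemma 5.1 gives restrictions $\pi_j'$ of $\pi_j$ such that $v_j=Q\pi_j'$ satisfies
$$\operatorname{dist}(v_j,\operatorname{span}\{v_i:i<j\})\ge b,\qquad\|\mu-v_j\|_\rho+\|v_j\|_\rho<s .$$
Pass to a subsequence along which $f(v_j)$ and $\|v_j\|_\rho$ converge. After discarding finitely many terms, $\mu-v_j+v_k\in K_\gamma$ for all $j,k$.

The sequence $(v_j)$ is bounded, so every weak neighbourhood of $0$ contains some $v_k-v_j$ with $j<k$. This vector has norm at least $b$. Hence $\mu\in\sigma_cK_\gamma$. The vectors $v_{2n+1}-v_{2n}$ are $b$-separated, so also $\mu\in\mathrm{sp}_cK_\gamma$.

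*The derivation $\mathrm{dy}$.* For $r>0$, let $P_r$ be the set of $\nu\in K_\gamma$ that can be written, for some $n$, as $\nu=a+\sum_{j=1}^nQ\chi_j$, where $\chi_j$ is a flow supported in the support of $\pi_j$ and
$$\|a\|_\rho+\sum_j\rho(\chi_j)<\tfrac32,\qquad\sum_jf(Q\chi_j)>\tfrac18,\qquad\max_j\rho(\chi_j)\le r .$$
Averaging sufficiently many of the decompositions (7) shows that $\mu\in P_r$ for every $r>0$.

We claim that if $r\le\frac1{64}$ and $\nu\in P_r$, then $\nu\pm z\in P_{2r}$ for some $z$ with $\|z\|\ge c$.

Since $|f(Q\chi_j)|\le r$, we can split $\{1,\dots,n\}$ into three consecutive intervals $I_1,I_2,I_3$, with $\sum_{j\in I_i}f(Q\chi_j)\ge\frac1{32}$ for each $i$. To do so, end each of the first two intervals as soon as this bound is reached.

Apply Lemma 5.1 to the flow $\sum_{j\in I_i}\chi_j$ and the set $E_{\min I_i}$. We obtain restrictions $\chi_j'$ of $\chi_j$ such that $z_i=\sum_{j\in I_i}Q\chi_j'$ satisfies
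$$\|z_i\|\le\tfrac32,\qquad\operatorname{dist}(z_i,\operatorname{span}\{z_l:l<i\})\ge b .$$
Choose $(\lambda_1,\lambda_2,\lambda_3)$ with $\max|\lambda_i|=1$ solving the two linear equations
$$\sum_i\lambda_if(z_i)=0,\qquad\sum_i\lambda_i\sum_{j\in I_i}\rho(\chi_j')=0 ,$$
and put $z=\sum\lambda_iz_i$.

For $j\in I_i$, replace $\chi_j$ by the flow $\chi_j\pm\lambda_i\chi_j'$. This preserves both $\sum\rho(\chi_j)$ and $\sum f(Q\chi_j)$, and at most doubles each $\rho(\chi_j)$. So $\nu\pm z\in P_{2r}$.

Moreover, $|\lambda_3|\le\|z\|/b$, and hence $\|z-\lambda_3z_3\|\le2\|z\|/b$. Repeating this estimate gives $|\lambda_2|\le2\|z\|/b^2$ and $|\lambda_1|\le4\|z\|/b^3$. Therefore $\|z\|\ge c$, which proves the claim.

By induction on $m$, the claim gives $P_r\subset\mathrm{dy}_c^mK_\gamma$ whenever $r\le2^{-m-6}$. Hence $\mu\in\mathrm{dy}_c^\omega K_\gamma$. ∎

**Proof of Theorem A.** For $\alpha<\operatorname{rk}(M)$ we have $\inf\rho_\alpha/d=1$, so Proposition 5.2 applies. This settles the case $\operatorname{rk}(M)=\infty$.

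Suppose $\omega^\beta\le\operatorname{rk}(M)<\omega^{\beta+1}$. Corollary 4.3 gives the upper bounds. We show that $\sigma$ and $\mathrm{sp}$ have index at least $\omega^{\beta+1}$, and that $\mathrm{dy}$, hence $\Delta$, has index at least $\omega^{1+\beta+1}$.

For $\beta\ge1$, this follows from Proposition 5.2 and Lemma 2.1, with $\lambda=\omega^\beta$ and $\lambda=\omega\cdot\omega^\beta$ respectively.

Let $\beta=0$. Since $X$ is infinite-dimensional, $0\in\sigma_{1/2}B_X\cap\mathrm{sp}_{1/2}B_X$. Lemma 2.1 with $\lambda=1$ gives the bound $\omega$. Also, $X$ contains an isomorphic copy of $\ell_1$ by [5]. The average of $2^n$ distinct basis vectors lies in $\mathrm{dy}_1^nB_{\ell_1}$. Lemma 2.1 with $\lambda=\omega$ gives the bound $\omega^2$. ∎

## 6. Examples with prescribed index

### Proof of Theorem B

Discrete spaces of large index first appeared in [3]. As in [8], we obtain discreteness and completeness from an ultrametric on a well-founded tree.

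Fix an ordinal $\xi$. Let $\mathcal T_\xi$ be the tree of finite sequences
$$s=((\gamma_1,n_1),\dots,(\gamma_k,n_k)),\qquad\xi>\gamma_1>\dots>\gamma_k,\quad n_i\in\mathbb N .$$
Put $|s|=k$ and $o(s)=\gamma_k$, with $o(\varnothing)=\xi$. Let $a_0=1$ and $a_{k+1}=2^{-k-5}a_k$. For $s\ne s'$ put $u(s,s')=a_{|s\wedge s'|+1}$, where $s\wedge s'$ is the longest common initial segment. This defines an ultrametric. Let
$$N_\xi=\{(z,s):s\in\mathcal T_\xi,\ z\in a_{|s|}\mathbb Z\cap[0,1]\},$$
with the metric
$$d((z,s),(z',s'))=\max\{|z-z'|,u(s,s')\}.$$
The points with second coordinate $s$ form *row $s$*. Let $N(s)$ be the union of row $s$ and all rows indexed by extensions of $s$. The definition gives:

$(\ast)$ Two distinct points at distance less than $a_k$ lie in a common $N(s)$ with $|s|=k$.

Thus $N_\xi$ is discrete, and $N(s)$ is at distance at least $a_{|s|}$ from its complement. By $(\ast)$, a Cauchy sequence of distinct points would produce an infinite branch of $\mathcal T_\xi$. There is none, so $N_\xi$ is complete.

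*Lower estimate.* Put $\lambda_k=1+2^{-k-2}$. We show by induction on $\gamma$ that if $o(s)\ge\gamma$, $|s|=k$, and $x,y$ are consecutive points of row $s$, then $\rho_\gamma(x,y)\le\lambda_ka_k$.

Only the successor step needs proof. Suppose $o(s)\ge\gamma+1$, and let $E$ be finite. Choose $s'=s^\frown(\gamma,n)$ with $N(s')\cap E=\varnothing$. Links between consecutive points of row $s'$ are then $E$-remote. Go from $x$ to row $s'$, along that row, and back to $y$. This chain costs at most
$$4a_{k+1}+\lambda_{k+1}a_k=\lambda_ka_k .$$
This completes the induction. Since $\lambda_0=\frac54$, Proposition 5.2 yields
$$\sigma_{c_0}^\xi B_{\mathcal F(N_\xi)}\ne\varnothing. \tag{8}$$

*Upper estimate.* We prove the following by induction on $\gamma$. If $o(s)<\omega\gamma$ and $x,y\in N(s)$, then $S^\gamma d(x,y)=2d(x,y)$, provided that $s=\varnothing$ or $d(x,y)\le a_{|s|}/2$.

The zero and limit cases are immediate. For the step to $\gamma+1$, choose a finite $n$ with $o(s)\le\omega\gamma+n$. Put $k=|s|+n+1$ and $r=a_k/2$. Each extension $s'$ of $s$ of length $k$ has $o(s')<\omega\gamma$. By $(\ast)$ and the inductive hypothesis, $S^\gamma d=2d$ on all links in $N(s)$ of length less than $r$.

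So in the definition of $S_r(S^\gamma d)$, each chain from $x$ to $y$ inside $N(s)$ costs at least $2d(x,y)$. A chain can leave $N(s)$ only if $s\neq\varnothing$, and it then costs at least $a_{|s|}\ge2d(x,y)$. This completes the induction.

Write $\xi=\omega\gamma+n$ with $n$ finite, and take $s=\varnothing$. We get $S^{\gamma+1}d=2d$. By Corollary 3.2(b), $\operatorname{rk}(N_\xi)\le\xi+\omega$.

For $\xi=\omega^\beta$ with $\beta\ge1$, Theorem A and (8) show that $\Phi(\mathcal F(N_\xi))$ is a power of $\omega$ in $(\omega^\beta,\omega^{\beta+1}]$. So it equals $\omega^{\beta+1}$. For $\beta=0$, any infinite bounded uniformly discrete countable space works, since its free space is isomorphic to $\ell_1$ and $\Phi(\ell_1)=\omega$.

*Embedding.* Every infinite-dimensional Banach space contains a seminormalized basic sequence. Its terms form a suitable set for $\beta=0$. For $0<\xi<\omega_1$, label the sequence as $(e_s)_{s\in\mathcal T_\xi}$ and put
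$$J(z,s)=ze_\varnothing+\sum_{k=1}^{|s|}a_ke_{s|k}, \tag{9}$$
where $s|k$ is the initial segment of length $k$. The triangle inequality and the coordinate functionals give
$$\frac{d(x,y)}{\sup_s\|e_s^*\|}\le\|Jx-Jy\|\le5\sup_s\|e_s\|\,d(x,y).$$
Thus $J(N_\xi)$ is countable, bounded, closed and discrete, and its free space is isomorphic to $\mathcal F(N_\xi)$. ∎

### Proof of Theorem C

We recall the weighted graphs of [2]. Each has two poles and carries the path metric. Let $D_0$ be a single edge. The graph $D_{\gamma+1}$ consists of countably many parallel strands, each made of two half-size copies of $D_\gamma$ in series. For a limit ordinal $\lambda$, the graph $D_\lambda$ consists of the graphs $D_\gamma$, $0<\gamma<\lambda$, glued at their poles. We call these the *branches* of $D_\lambda$.

A *cell of order $\gamma$* in $D_\alpha$ is a scaled copy of $D_\gamma$ occurring in this recursive construction. Its *size* is the distance between its poles. A cell meets the rest of the graph only at its poles. Distinct cells of equal order have no common edge.

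For a set $Z$ of edges, let $d_Z$ be the path metric obtained by doubling the weights on $Z$.

*Claim.* If $Z$ is a finite union of cells of order less than $\omega\gamma$, then $d_Z\le S^\gamma d$.

We use induction on $\gamma$; the zero and limit cases are immediate. Suppose the orders are less than $\omega(\gamma+1)$. After finitely many rounds of subdivision, $Z$ is the union of

- a finite union $Z_0$ of cells of order less than $\omega\gamma$, and
- a family $\mathcal C$ of cells of order exactly $\omega\gamma$, all of size at least $3r$ for some $r>0$.

Call the branches of the cells in $\mathcal C$ *pieces*. If $\gamma=0$, the pieces are the cells in $\mathcal C$ themselves.

Let $d(x,y)<r$. Let $Z'$ be the union of $Z_0$ and the at most two pieces that contain $x$ or $y$ as a non-pole vertex. A simple path from $x$ to $y$ using an edge of $Z\setminus Z'$ must cross a piece from pole to pole, so it has length at least $3r$. Since $d_{Z'}(x,y)<2r$, it follows that
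$$d_Z(x,y)=d_{Z'}(x,y)\le S^\gamma d(x,y),$$
where the inequality is the inductive hypothesis.

Therefore every link $e$ costs at least $d_Z(e)$ in the definition of $S_r(S^\gamma d)$. The triangle inequality for $d_Z$ proves the claim.

Write $\alpha=\omega\gamma+n$ with $n$ finite, and take $Z$ to be the whole graph. Then $S^{\gamma+1}d=2d$, so $\operatorname{rk}(D_\alpha)\le\alpha+\omega$. If $\beta\ge1$, this is less than $\omega^{\beta+1}$. Theorem A and Basset's bound $\Phi(\mathcal F(D_\alpha))>\alpha$ [2, Theorem 3.7] give the result. If $\beta=0$, then $D_\alpha$ is bounded and uniformly discrete, so $\mathcal F(D_\alpha)$ is isomorphic to $\ell_1$. ∎

## 7. Further consequences

The *integer grid* of a basis is the set of its finite linear combinations with integer coefficients. In [3], the grid of $\ell_1$ was suggested as a candidate for $\Phi=\omega$. No net or grid has this value.

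**Corollary 7.1.** *Let $M$ be a net in an infinite-dimensional Banach space, or the integer grid of an infinite seminormalized Schauder basis. Then $\Phi(\mathcal F(M))=\omega^2$ and $D(\mathcal F(M))=\omega^3$.*

*Proof.* Since $M$ is uniformly discrete, $Sd=2d$. Hence $\operatorname{rk}(M)\le\omega$.

For finite $n$, the space $N_n$ is uniformly discrete, and the distortion of (9) is bounded independently of $n$. The map $J/a_n$ takes values in the integer grid. For a net, multiply $J$ by a large constant and move each image point to a nearby point of the net. In both cases the spaces $N_n$ embed into $M$ with uniformly bounded distortion.

By (8), there is $c>0$ with $\sigma_c^nB_{\mathcal F(M)}\ne\varnothing$ for all $n$. Apply Lemma 2.1 and Theorem A. ∎

A norm with unit ball $B$ is *asymptotically uniformly convex* (AUC) if for each $\varepsilon>0$ there is $\delta>0$ with $\sigma_\varepsilon B\subset(1-\delta)B$. Whether $\Phi(X)\le\omega$ implies that $X$ has an equivalent AUC norm is recorded as an open problem in [2, Remark 2.6]. For free spaces it does, and a small change of the metric suffices.

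**Corollary 7.2.** *For an infinite metric space $M$, the following are equivalent.*

1. *$\Phi(\mathcal F(M))=\omega$.*
2. *$\operatorname{rk}(M)$ is finite.*
3. *For each $\eta\in(0,1)$ there is a metric $\tau$ with $d\le\tau\le(1+\eta)d$ such that $\mathcal F(M,\tau)$ is AUC.*
4. *$\mathcal F(M)$ has an equivalent AUC norm.*

*Proof.* Theorem A gives $1\Rightarrow2$. The implication $3\Rightarrow4$ is clear, and $4\Rightarrow1$ follows from [2, Proposition 4.4].

Assume 2, and put $\varepsilon_k=2^{-k}$ for $k\geq1$. By Corollary 3.2(a), there are finite $n_k$ and $c_k>0$ with $T_{\varepsilon_k}^{n_k}d\ge(1+c_k)d$. Define
$$\tau=(1-\eta)d+\eta\sum_{k\ge1}\frac{2^{-k}}{n_k}\sum_{j=1}^{n_k}T_{\varepsilon_k}^jd .$$
Fix $k$. For a finite set $E$ containing the base point, obtain $\tau_E$ from $\tau$ by replacing each $T_{\varepsilon_k}^jd$ in the $k$-th block by $T_{E,\varepsilon_k}T_{\varepsilon_k}^{j-1}d$. The metrics $\tau_E\ge d$ increase to $\tau$.

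On $(E,\varepsilon_k)$-remote links the difference telescopes, and gives $\tau-\tau_E\ge c_k'd$ with $c_k'=\eta2^{-k}c_k/n_k$. Let $B\subset B_X$ be the unit ball of $\|\cdot\|_\tau$. The case $\beta=0$ of Proposition 4.2, followed by (N2), gives
$$\|\sigma_{42\varepsilon_k}B\|_\tau\le1-c_k'\varepsilon_k .$$
Since $k$ is arbitrary and the two norms are equivalent, $\|\cdot\|_\tau$ is AUC. ∎

Finally, [4] introduces the dyadic tree index $DT$, the sprawling tree index $ST$, and the index $C$ of the derivation $K\mapsto\overline{\operatorname{conv}}\,\sigma_\varepsilon K$. It proves that $DT\le D$, $ST\le C$ and $\Phi\le C$ for separable spaces.

**Corollary 7.3.** *If $M$ is infinite and separable and $X=\mathcal F(M)$, then $ST(X)=C(X)=\Phi(X)$ and $DT(X)=D(X)$.*

*Proof.* For countable $\alpha$, induction shows that each point of $\mathrm{dy}^\alpha_\varepsilon B_X$ is the root of an $\varepsilon$-$\alpha$-tree in $B_X$, in the sense of [4]. The same holds for $\mathrm{sp}$ and sprawling trees. The proof of Theorem A therefore gives $DT(X)\ge D(X)$ and $ST(X)\ge\Phi(X)$.

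Taking a closed convex hull does not change the supremum of a continuous seminorm. So Proposition 4.2 holds, with the same proof, for $\partial=\overline{\operatorname{conv}}\,\sigma_{42\varepsilon}$ acting on closed convex sets. The argument of Corollary 4.3 then gives $C(X)\le\Phi(X)$. ∎
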